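# On homological and numerical equivalence for log motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito, Kato, Nakayama and Usui showed that three statements are equivalent: homological and numerical equivalence agree for log motives, log motives are semisimple, and log mixed motives are Tannakian. We show that all three are false over every geometric standard log point of characteristic zero. The counterexample has dimension five, which is minimal among strictly semistable examples. We then allow ramified base change of the log point. The resulting conjecture, together with the vanishing of Chow motives without cohomology, is equivalent to the existence of the motivic $t$-structure over $\mathbb C$.

**Contents**

§1. Introduction
§2. Preparations
§3. Log motives over the standard log point
§4. Cycles on isolated singularities
§5. Log motives and the motivic $t$-structure

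## 1. Introduction

**1.1.** To an fs log scheme $S$, [IKNU] attaches categories $\mathrm{LM}(S)$ of log motives and $\mathrm{LMM}(S)$ of log mixed motives. Extending Jannsen's theorem [Ja], Theorems 3.4.1 and 4.4.2 there give the equivalence of three conditions.

(i) Numerical equivalence is trivial in $\mathrm{LM}(S)$.

(ii) $\mathrm{LM}(S)$ is semisimple abelian.

(iii) $\mathrm{LMM}(S)$ is Tannakian.

Conjecture 3.3.5 there predicts that they hold. In this paper we disprove the conjecture, and we determine the strength of a corrected version.

**1.2.** Section 2 contains preparations. Section 3 gives the counterexample and is independent of the later sections. Sections 4 and 5 treat the corrected conjecture.

**1.3.** The result of Section 3 is unconditional.

**Theorem (cf. Theorem 3.1.1).** *Conditions* (i), (ii), (iii) *are false for every geometric standard log point of characteristic $0$. Over $\mathbb C$, the two equivalence relations differ on a projective strictly semistable fivefold with two components. They agree on all projective strictly semistable log schemes of dimension at most four.*

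**1.4.** The failure comes from an infinitesimal condition satisfied by vector bundles along the double locus. To remove it, let $s$ be the standard log point over $\mathbb C$, put $s_n=(\operatorname{Spec}\mathbb C,\frac1n\mathbb N)$, and consider the following conditions.

(i′) Numerical equivalence is trivial in $\varinjlim_n\mathrm{LM}(s_n)$.

(C) A rational Chow motive over $\mathbb C$ with zero cohomology is zero.

**Theorem (= Theorem 5.1.1).** *Voevodsky's category $DM_{gm}(\mathbb C,\mathbb Q)$ has a motivic $t$-structure if and only if* (i′) *and* (C) *hold.*

This is a link with Voevodsky's theory of the kind hoped for in [IKNU, 1.2]. We have not been able to decide whether (i′) alone implies (C). We prove nothing in positive characteristic.

**1.5.** We comment on earlier work. Beilinson [Be] deduced the classical standard conjectures from the motivic $t$-structure, and one direction of our second theorem is a log version of this. Kato, Nakayama and Usui [KNU] formulated related conjectures, including variants with homotopy $K$-theory. We know of no earlier result deciding (i)–(iii).

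Several ideas are borrowed. The threefolds of Section 3 occur in [KMP], and the argument in dimension at most four is Lieberman's [Li]. Lemma 2.3.2 is the usual Clemens–Schmid argument (cf. [GN], [BGS]). Killing the difference between $K$ and $KH$ by dilations goes back to Gubeladze (cf. [CHWW]). Section 4 uses singular hypersurfaces through a cycle, as in [Th], and Chow groups of generic members, as in [Vo]. In 5.3 we use Deligne's degeneration argument [D1].

## 2. Preparations

We work over $\mathbb C$. Cohomology, Chow groups and $K$-groups have rational coefficients. Tate twists are omitted in Betti cohomology.

### 2.1. Algebraic classes

**2.1.1.** A *log variety* is a projective vertical log smooth fs log scheme $X$ of pure dimension over $s$ (or over $s_n\cong s$), with Zariski local charts. Write $H^*(X)$ for the cohomology of the underlying space and $H^*_{\log}(X)$ for log Betti cohomology. The latter is a rational structure on log étale cohomology [IKNU, 2.1.12].

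Let $A^i(X)\subset H^{2i}_{\log}(X)$ be spanned by the classes $\mathrm{ch}_i$ of vector bundles on log modifications of $X$. Put $\bar A^i(X)=\bigcup_nA^i(X\times_ss_n)$.

By [IKNU, 2.4.11 and 3.1], condition (i) for $s$ says that all intersection pairings
$$A^i(X)\times A^{\dim X-i}(X)\to\mathbb Q$$
are non-degenerate. Condition (i′) says the same for $\bar A$.

Applied to smooth varieties, (i′) gives the classical equality of homological and numerical equivalence. Under (i′), therefore, Künneth projectors are algebraic and homological motives are semisimple ([Kl], [Ja]).

Let $X^\circ$ be the open set where $X\to s$ is strict. It is smooth, and is unchanged by log modifications and by base change to $s_n$. Let $B\subset X^\circ$ be a smooth projective subvariety. Coherent sheaves on $B$ are perfect on $X$, so each $\beta\in CH_c(B)$ has a class $[\beta]\in A^{\dim X-c}(X)$.

**Lemma 2.1.2.** *Assume that no non-zero $[\beta]$ is orthogonal to $A^c(X)$. For each $a\in H^{2c}(X)$ there are a log modification $X'$ of $X$ and $\xi\in K_0(X')$ with*
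$$\deg(\mathrm{ch}_c(\xi)\cdot\beta)=\langle a,\beta\rangle\quad\text{for all }\beta\in CH_c(B).$$
*The same holds for $\bar A$, with $X'$ a log modification of some $X\times_ss_n$.*

*Proof.* The class $[\beta]$ comes from the compactly supported cohomology of $X^\circ$, and a point of $X^\circ$ has trace $1$. Hence $\langle a,\beta\rangle=\operatorname{Tr}(a\cup[\beta])$ depends only on $[\beta]$. By assumption, every linear form on the finite-dimensional space of the $[\beta]$ is given by an element of $A^c(X)$. The proof for $\bar A$ is the same. ∎

**2.1.3.** We use the following Lefschetz theorem [GM, II.1.2]. Let $Z$ be smooth and connected of dimension $e$, with a quasi-finite map to a projective space. If $Z'$ is the preimage of a general hyperplane, then $\pi_j(Z,Z')=0$ for $j<e$.

### 2.2. Motives and links

**2.2.1.** Put $DM=DM_{gm}(\mathbb C,\mathbb Q)$, with unit $\mathbf 1$. We use the six operations [CD]. Let $h(Z)$ and $h(W,Z)$ be the cohomological motives of a scheme and of a closed pair, and put $H^j(Z,i)=\operatorname{Hom}(\mathbf 1,h(Z)(i)[j])$.

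We have $KH_0(Z)=\bigoplus_iH^{2i}(Z,i)$. Elements of $H^j(Z,i)$ realize to morphisms of mixed Hodge structures $\mathbb Q(-i)\to H^j(Z)$ [Hu]. Chow motives generate $DM$ as a triangulated category, and satisfy $\operatorname{Hom}(M,N[j])=0$ for $j>0$ [Bo].

We say that the *motivic $t$-structure exists* if the objects with Betti cohomology in degrees $\le0$, respectively $\ge0$, define a $t$-structure. This agrees with [Be, 1.2–1.3].

**2.2.2.** For a closed immersion $i:Z\to W$ with open complement $j$, let $\ell(W,Z)\in DM$ be the direct image of $i^*j_*\mathbf 1$. Its realization is the cohomology of the link of $Z$. There is a triangle
$$h(W,Z)\to h(W-Z)\to\ell(W,Z)\to h(W,Z)[1].$$
There is also a map $h(Z)\to\ell(W,Z)$ lifting the boundary map $h(Z)\to h(W,Z)[1]$. The two resulting maps $h(W)\to\ell(W,Z)$ agree.

The object $\ell(W,Z)$ is unchanged by passing to an étale neighbourhood of $Z$, and by a proper map which is an isomorphism over $W-Z$. For a quotient by a finite group, both $h$ and $\ell$ are obtained by taking invariants.

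### 2.3. Strictly semistable varieties

**2.3.1.** Let $X$ be a strictly semistable log variety of dimension $d$, with ample class $L$. Let $X^{[k]}$ be the disjoint union of the $(k+1)$-fold intersections of components. The first page of the weight spectral sequence is
$$E=\bigoplus_aE_a,\qquad E_a=\bigoplus_{k\ge|a|,\ k\equiv a\ (2)}H^*(X^{[k]}).$$
Its differential $\partial:E_a\to E_{a-1}$ is a signed sum of restriction and Gysin maps. It commutes with $N:E_a\to E_{a-2}$, which is the identity on common summands and zero elsewhere. The kernel $Z$ of $N$ is the Čech complex of $X$.

The map $H^*(X)\to H^*_{\log}(X)$ is a morphism of mixed Hodge structures, whose $\mathrm{gr}^W$ is $H(Z)\to H(E)$ ([St], [FN]).

Moreover $H(E)$ is a polarized bigraded Hodge–Lefschetz module ([GN], [Fu]). Thus $N^a:H_a(E)\cong H_{-a}(E)$ for $a\ge 0$, and hard Lefschetz holds for $L$. A non-zero rational $(i,i)$-class $x\in H_0(E)$ which is primitive for $N$ and $L$ has $\int L^{d-2i}x^2\ne0$.

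For each component $X_b$, the log structure provides a line bundle with a section vanishing exactly on $X_b$. Multiplication by their Chern classes with supports gives
$$\mu:h(X^{[0]})(-1)[-2]\to h(X).$$
Let $I^q$ and $K^q$ be the kernel and image of $H^q(X)\to H^q_{\log}(X)$.

**Lemma 2.3.2.** (1) *$L^k:K^{d-k}\to K^{d+k}$ is bijective.*

(2) *$I^q$ is the image of $\mu$ in $H^q(X)$.*

(3) *Let $R^i\subset K^{2i}$ be spaces of Hodge classes, stable under $L$ and under taking primitive components. Then $R^i\times R^{d-i}\to\mathbb Q$ is non-degenerate.*

*Proof.* The map $N$ is surjective on $E_a$ and on $H_a(E)$ for $a\le1$, and injective for $a\ge1$. Let $a\le0$.

If $x\in E_a$ is closed and $Nx=\partial Ny$, then $x-\partial y\in Z_a$. So $\mathrm{gr}^WK=\ker(N|H(E))$. This proves (1).

Suppose that $z=\partial x\in Z_a$. Then $Nx$ is closed, so $Nx=Ny+\partial u$ with $y$ closed.

If $a<0$, write $u=Nu'$. Then $x-y-\partial u'\in Z_{a+1}$, so $z\in\partial Z$.

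If $a=0$, write $u=u_0+Nu'$ with $u_0\in Z_0=H^*(X^{[0]})$. Then $z=\partial N^{-1}\partial u_0$. This is restriction to $X^{[1]}$ followed by the Gysin map, and so equals $\pm\mu(u_0)|_{X^{[0]}}$.

Thus $I^q$ is pure of weight $q$ and has the same $\mathrm{gr}^W_q$ as the image of $\mu$. That image is also pure, so (2) follows by strictness.

For (3), write $0\ne x=\sum L^kx_k\in R^i$ with $x_k$ primitive, and choose $k$ with $L^kx_k\ne0$. The Hodge class $x_k$ has non-zero image in $H_0(E)$. Hence $x$ pairs non-trivially with $L^{d-2i+k}x_k$. ∎

### 2.4. Homotopy $K$-theory

Let $\mathcal F$ be the fibre of $K\to KH$. It satisfies Zariski descent, commutes with filtered colimits of rings, and vanishes on regular schemes.

**Lemma 2.4.1.** *For $X$ as in 2.3.1, the image of $H^{2i}(X,i)$ in $H^{2i}_{\log}(X)$ lies in $\bar A^i(X)$.*

*Proof.* Let $X_j\to X$ be the $j$-th barycentric subdivision, and put $Z_j=(X_j)_{\mathrm{red}}$. Locally on $X_{j+1}$, the equations of the components of $X_j$ are totally ordered by divisibility. A monomial in them vanishes, so one of them is nilpotent. Hence $Z_{j+1}\to Z_j$ factors locally through a smooth component.

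Pullback is therefore zero on the homotopy sheaves of $\mathcal F$, and raises the descent filtration on $\pi_*\mathcal F$. This filtration has at most $d+1$ steps. So every class in $KH_0(X)$ lifts to $K_0(Z_{d+1})$.

By [IKNU, 2.1.13], some log blow-up of some $X_{d+1}\times_ss_n$ is strictly semistable. Being reduced, it maps to $Z_{d+1}$. ∎

**Lemma 2.4.2.** *Let $W$ be smooth, let $W'\subset W$ be a smooth divisor, and let*
$$D=(W'\times(\mathbb P^1)^r)\cup\bigcup_j\{y_j\in\{0,\infty\}\}\subset W\times(\mathbb P^1)^r.$$
*Every class in $KH_0(D)$ lifts to $K_0(D)$ after pullback by $(y_j)\mapsto(y_j^N)$, for some $N$.*

*Proof.* We show that $\mathcal F$ vanishes on the inverse limit over $N$. Locally this limit has ring
$$B_r=R[y_1^{\mathbb Q_+},\dots,y_r^{\mathbb Q_+}]/(f\,(y_1\cdots y_r)^\varepsilon:\varepsilon>0),$$
with $R$ and $R/f$ regular.

The augmentation ideal $\mathfrak n$ of $\mathbb Q[y_r^{\mathbb Q_+}]$ is flat and idempotent, hence $H$-unital. So $J=B_{r-1}\otimes\mathfrak n$ is $H$-unital and satisfies excision in $K$-theory [SW]. Excision always holds for $KH$.

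Now $J$ is a common ideal of $B_r$ and $B_{r-1}[y_r^{\mathbb Q_+}]$. The quotients are an ind-regular ring and $B_{r-1}$. Induction on $r$, for all $(R,f)$, gives $\mathcal F(B_r)=0$. ∎

## 3. Log motives over the standard log point

### 3.1. Statement

**Theorem 3.1.1.** (1) *There is a strictly semistable log variety $X$ of dimension $5$, with two components, and a non-zero element of $A^3(X)$ orthogonal to $A^2(X)$.*

(2) *Conditions* (i)–(iii) *fail for every geometric standard log point of characteristic $0$.*

(3) *If $X$ is a strictly semistable log variety of dimension at most $4$, the intersection pairing on $A^*(X)$ is non-degenerate.*

### 3.2. The example

**3.2.1.** Let $(u_0:u_1:x:y:z)$ be coordinates on $\mathbb P^4$, and let $M$ be the two-dimensional space of linear forms in $u_0,u_1$. For $m\in M$, the equations
$$t_0x=t_1(z-m),\qquad t_0(z+m)=t_1y$$
define a $\mathbb P^2$-bundle over $\mathbb P^1$ inside $\mathbb P^1\times\mathbb P^4$, with canonical bundle $\mathcal O(0,-3)$.

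Fix a general sextic form $f$ on $\mathbb P^4$, and let $F_m$ be the double cover $w^2=f$ of this bundle. By Bertini's theorem $F=F_0$ is smooth. It has trivial canonical bundle and $H^1(F,\mathcal O)=0$. Let $\kappa_m\in H^1(F,T_F)$ be the Kodaira–Spencer class in the direction $m$.

Let $D$ be the genus two curve $w^2=f(u_0,u_1,0,0,0)$. For $q\in D$, the curve $C_q=\mathbb P^1\times\{q\}$ lies in $F_m$ if and only if $m(q)=0$. The surface
$$S^\circ=\{(q,m)\in D\times M:m(q)=0\}$$
is the total space of $K_D^{-1}$. We identify $D$ with its zero section.

Let $S$ be the closure of $S^\circ$ in $D\times\mathbb P^2$, where $M\subset\mathbb P^2$. Let $U\subset S^\circ$ be the open set where $F_m$ is smooth. Choose a smooth projective fivefold $X_2\to S$ whose restriction to $U$ is the family $(F_m)$. The curves $C_q$ sweep out a subvariety over $U$. Let $\mathcal C\subset X_2$ be its closure, which has codimension $2$.

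**3.2.2.** Embed $D$ in its Jacobian $J$, and put $X_1=J\times F$. The divisor $Z=D\times F$ has normal bundle $K_D$ in $X_1$ and $K_D^{-1}$ in $X_2$. Put
$$X=X_1\cup_ZX_2.$$

The bundles $\mathcal O_{X_1}(-Z)$ and $\mathcal O_{X_2}(Z)$ glue to a line bundle with a section vanishing exactly on $X_1$. Its inverse has a section vanishing exactly on $X_2$. These data make $X$ strictly semistable over $s$.

An ample bundle $L_2$ on $X_2$ restricts on $Z$ to a product $L_D\boxtimes L_F$, since $H^1(F,\mathcal O)=0$. The bundle $L_D^2$ extends to an ample bundle on $J$. So $L_2^2$ extends to an ample bundle on $X$, and $X$ is a log variety.

**3.2.3.** For $c\in H^2(Z,\Omega^2)$, denote by
$$\nu(c)\in H^0(D,\Omega^1)\otimes H^2(F,\Omega^1)=\operatorname{Hom}(\operatorname{Lie}J,H^2(F,\Omega^1))$$
its Künneth component. We regard $\kappa_m$ as a map $H^2(F,\Omega^1)\to H^3(F,\mathcal O)$.

**Lemma 3.2.4.** *If $m\ne0$, then $\kappa_m\circ\nu([\mathcal C]|_Z)\ne0$.*

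*Proof.* Choose $q$ with $m(q)\ne0$, and let $\mathcal N$ be the normal bundle of $C_q$ in $F$.

The curve $C_q$ is the graph of a constant map from $\mathbb P^1$ to the double cover of $\mathbb P^4$. Any first order deformation of this map is constant. So a deformation of $C_q$ in $F_{\varepsilon m'}$ is a $\mathbb C[\varepsilon]$-point of the double cover with $x=y=0$ and $z=\varepsilon m'=-\varepsilon m'$.

Taking $m'=0$ gives $H^0(\mathcal N)=T_qD$. Let $v$ be a generator. Taking $m'=m$ shows that $\kappa_m$ has non-zero image in $H^1(\mathcal N)$.

By Griffiths' formula for the derivative of the Abel–Jacobi map [Gr], $\nu([\mathcal C]|_Z)(v)$ is, up to a non-zero constant, the linear form
$$H^1(F,\Omega^2)\to H^1(C_q,K_{C_q}\otimes\mathcal N^\vee)\xrightarrow{\ v\ }\mathbb C.$$
A volume form $\omega$ on $F$ identifies the first arrow with $H^1(T_F)\to H^1(\mathcal N)$. The second arrow is bijective by Serre duality. Hence this linear form is non-zero on $\kappa_m\lrcorner\,\omega$. Up to sign, that value is the pairing of $\kappa_m(\nu([\mathcal C]|_Z)(v))$ with $\omega$. ∎

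**Lemma 3.2.5.** *For every $\xi\in K_0(X)$ and every $m$, we have $\kappa_m\circ\nu(\mathrm{ch}_2(\xi)|_Z)=0$.*

*Proof.* Atiyah classes give a functorial class $c=\mathrm{ch}_2(\xi)\in H^2(X,\Omega^2_X)$, where $\Omega^2_X$ is the exterior square of the sheaf of Kähler differentials.

Choose $q\in D$ with $m(q)=0$, and identify $F$ with $\{q\}\times F$. A vector $v\in T_qJ$ gives a map $\Omega^1_X\to\Omega^1_{X_1}\to\mathcal O_F$. Contraction with it gives
$$\Omega^2_X\to\Omega^1_X|_F\to\Omega^1_{X_2}|_F\to\Omega^1_F.$$
The composite can be computed on $X_1=J\times F$, so it sends $c$ to $\nu(c|_Z)(v)$.

Thus $\nu(c|_Z)(v)$ lifts to $H^2(F,\Omega^1_{X_2}|_F)$. It is therefore killed by the connecting map of
$$0\to T_q^\vee S\otimes\mathcal O_F\to\Omega^1_{X_2}|_F\to\Omega^1_F\to0.$$
The component of this connecting map along $(0,m)\in T_qS$ is $\kappa_m$. ∎

### 3.3. Proof of Theorem 3.1.1

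**3.3.1.** We prove (1). Take a general line in $\mathbb P^2$, with preimages $C\subset S$ and $B\subset X_2$. Then $B$ is a smooth projective fourfold in $X^\circ$. Suppose that no non-zero class $[\beta]$, with $\beta\in CH_2(B)$, is orthogonal to $A^2(X)$.

Since $H^*(X_1)\to H^*(Z)$ is surjective, $[\mathcal C]$ extends to a class in $H^4(X)$. Apply Lemma 2.1.2 to it, obtaining $\xi\in K_0(X')$.

We may assume that $X'$ is a log blow-up with free log structure. Then $X'\to X$ is a projective local complete intersection morphism [IKNU, 2.4.5], and an isomorphism over $X^\circ$. Replacing $\xi$ by its direct image, we may assume that $\xi\in K_0(X)$.

The cycle $\gamma=\mathrm{ch}_2(\xi)|_{X_2}-[\mathcal C]$ is numerically trivial on $B$. On a smooth projective fourfold this implies homological triviality [Li].

In particular $\gamma$ vanishes on the fibres of $\pi:X_2|_U\to U$. So it defines a class in $H^1(U,R^3\pi_*\mathbb Q)$, which vanishes on $C\cap U$.

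The map $U-D\to\mathbb P^2$ is quasi-finite. By 2.1.3, the map $\pi_1(C\cap U)\to\pi_1(U-D)\to\pi_1(U)$ is surjective. Hence the class is zero on $U$.

Restricting to $D$, we see that $\gamma|_Z$ has no component in $H^1(D)\otimes H^3(F)$. So $\nu(\mathrm{ch}_2(\xi)|_Z)=\nu([\mathcal C]|_Z)$. This contradicts Lemmas 3.2.4 and 3.2.5.

**3.3.2.** We prove (2). We can choose $X$ and $B$ over $\overline{\mathbb Q}$. The cycle $\beta$ found above is homologous on $B$ to a cycle over $\overline{\mathbb Q}$.

Over any algebraically closed field $k$ of characteristic $0$, this cycle gives a non-zero morphism $\mathbb Q\to h(X_k)(3)$ of log motives. The morphism is numerically trivial, because a vector bundle on a log modification of $X_k$ is defined over a subfield which embeds in $\mathbb C$ over $\overline{\mathbb Q}$. So (i) fails. By [IKNU, 3.4.1 and 4.4.2], so do (ii) and (iii).

**3.3.3.** We prove (3). By [IKNU, 2.4.10], $A^i(X)$ comes from $K_0(X)$. So it consists of Hodge classes in $K^{2i}$.

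It contains all such classes for $i=0$, and we claim that it does so for $i=1$. By Lemma 2.3.2 (2), $I^2$ has type $(1,1)$. So any rational lift of a Hodge class in $K^2$ lies in
$$F^1H^2(X,\mathbb C)=\ker(H^2(X,\mathbb C)\to H^2(X,\mathcal O)).$$
The exponential sequence proves the claim.

For $d\le4$ it follows that $L^{d-2i}:A^i(X)\to A^{d-i}(X)$ is bijective whenever $2i\le d$. So $A^*(X)$ is stable under taking primitive components, and Lemma 2.3.2 (3) applies. ∎

## 4. Cycles on isolated singularities

In this section $T$ is a smooth projective variety.

### 4.1. Local smoothings

**4.1.1.** A *locally smoothed variety* is a reduced projective scheme $Y$ of pure dimension $d\ge2$ with the following data:

- a finite set $\Sigma\subset Y$ such that $Y^\circ=Y-\Sigma$ is smooth;
- for each $p\in\Sigma$, an identification of a neighbourhood of $p$ with the zero scheme of a function $\varphi$ on a $(d+1)$-dimensional variety $\mathcal U$ which is smooth outside $p$.

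No global smoothing of $Y$ is assumed. Such local data lift to étale neighbourhoods of $p$.

A morphism $\theta:\ell(Y,p)\to V$ in $DM$ is *admissible* if it vanishes on $\ell(\mathcal U,p)$. A cycle $\alpha\in CH^c(T\times Y^\circ)$ has an image
$$\theta(\alpha)\in\operatorname{Hom}(\mathbf 1,h(T)\otimes V(c)[2c]).$$
We call $\alpha$ *topologically trivial at $p$* if its cohomology class vanishes on the product of $T$ with the link of $p$.

**Proposition 4.1.2.** *Assume* (i′). *Let $\alpha\in CH^c(T\times Y^\circ)$ be topologically trivial at all points of $\Sigma$. Then there is $\alpha'\in CH^c(T\times Y^\circ)$ such that:*

(1) *$\theta(\alpha')=0$ for all admissible $\theta$;*

(2) *$\alpha'-\alpha$ has no component in $H^*(T)\otimes H^j(Y^\circ)$ for $j<d$.*

*Proof.* For each $p$, choose a projective resolution $\mathcal W\to\mathcal U$, an isomorphism outside $p$, on which $\varphi=0$ has strict normal crossing support. This zero scheme, with its multiplicities, is vertical and log smooth over $s$.

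Glue these schemes to $Y^\circ$. The relatively ample exceptional line bundles glue as well, so we obtain a log variety $X\to Y$.

The class of $\alpha$ comes from the compactly supported cohomology of $T\times Y^\circ$, so it extends to $T\times X$. Let $B\subset Y^\circ$ be a general hyperplane section of $Y$, and apply Lemma 2.1.2 to $T\times B$. We obtain $\xi\in K_0(T\times X')$. By [IKNU, 2.4.7], we may take $X'$ to be given by a subdivision of the cone complex of $X\times_ss_n$.

Put $\alpha'=\mathrm{ch}_c(\xi)|_{T\times Y^\circ}$. Then $\alpha'-\alpha$ is numerically, hence homologically, trivial on $T\times B$. This gives (2), by 2.1.3.

Let $\mathcal U_n=\{\varphi=t^n\}\subset\mathcal U\times\mathbb A^1$. The same subdivision gives a proper map $\mathcal W'\to\mathcal U_n$, an isomorphism outside $p$, whose fibre $t=0$ is open in $X'$. The fibres of $\mathcal W'$ and $X'$ over $p$ agree. By 2.2.2, the image of $\alpha'$ in $\ell(Y,p)$ comes from $\ell(\mathcal U_n,p)$.

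The $n$-th roots of unity act on $\mathcal U_n$ with quotient $\mathcal U$, and act trivially on $t=0$. By averaging, the image comes from $\ell(\mathcal U,p)$. This gives (1). ∎

**4.1.3.** We shall use generic members of families. The algebraic closure of a finitely generated extension $k$ of $\mathbb C$ is isomorphic to $\mathbb C$, and our homological conditions can be read in $\ell$-adic cohomology. So under (i′), the results of this subsection hold over $\bar k$. For data defined over $k$, averaging over Galois conjugates gives cycles defined over $k$.

**Proposition 4.1.4.** *Assume* (i′). *Let $\Sigma=\{p\}$, let $\theta$ be admissible, and let $\lambda$ be an ample class on $Y$. Let $\Gamma\subset Y^\circ$ be closed and nowhere dense, and let $\gamma\in CH_*(T\times\Gamma)$ be topologically trivial at $p$.*

*Then there is $\gamma'\in CH_*(T\times\Gamma)$, of the same dimension, with $\theta(\gamma')=0$ and the following property. For $k>d$, the component of $\gamma'-\gamma$ in $H_*(T)\otimes H^{BM}_k(\Gamma)$ lies in $H_*(T)\otimes\lambda H^{BM}_{k+2}(\Gamma)$.*

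*Proof.* Consider the hypersurface
$$Y^\natural:\quad ax^2+bxy+cy^2=0\quad\text{in }Y\times\mathbb P^1.$$
Here $a,b,c$ are generic sections of a high multiple of $\lambda$, subject to $a|_{\Gamma\cup\{p\}}=0$ and $c(p)=0$. We work over the function field of the parameter space.

The hypersurface contains $\Gamma=\Gamma\times\{y=0\}$. It has two points over $p$, namely $p_0$ with $y=0$ and $p_\infty$ with $x=0$. It is étale over $Y$ at both. Resolving its other singularities gives a locally smoothed variety $Y'$, with copies $\theta_0,\theta_\infty$ of $\theta$.

Put
$$\Omega=Y^\circ\times\mathbb P^1,\qquad H=Y^\natural\cap\Omega.$$
By Bertini's theorem $H-\Gamma$ is smooth, and we take the resolution to be an isomorphism there.

Lift $\gamma$ to a cycle $\alpha$ on $T\times Y'^\circ$ supported over $\Gamma$. Let $\alpha'$ be given by Proposition 4.1.2.

Over $\Omega-\Gamma$ the universal hypersurface is a vector bundle. So $CH(T\times\Omega)\to CH(T\times(H-\Gamma))$ is surjective. Write $\alpha'=\eta+\alpha''$, with $\eta$ coming from $T\times\Omega$ and $\alpha''$ supported over $\Gamma$.

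Let $\gamma'$ be the direct image of $\alpha''$ on $T\times\Gamma$. It descends to $\mathbb C$, because the field extension is purely transcendental.

The projective bundle formula gives $\theta_0(\eta)=\theta_\infty(\eta)$. Since $\alpha''$ vanishes near $p_\infty$, we get
$$\theta(\gamma')=\theta_0(\alpha')-\theta_\infty(\alpha')=0.$$

For $k>d$, intersection with $H$ gives a diagram of Borel–Moore homology groups with exact rows:
$$\begin{matrix}
H_{k+3}(\Omega-\Gamma)&\to&H_{k+2}(\Gamma)&\to&H_{k+2}(\Omega)&\to&H_{k+2}(\Omega-\Gamma)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H_{k+1}(H-\Gamma)&\to&H_k(\Gamma)&\to&H_k(H)&\to&H_k(H-\Gamma).
\end{matrix}$$
The outer vertical arrows are bijective by 2.1.3 and Poincaré duality. The second is a multiple of $\lambda$.

Tensor the diagram with $H_*(T)$. By 4.1.2 (2), the component of $\gamma'-\gamma+\eta$ in $H_k(H)$ is zero. By the right arrow, that of $\eta$ comes from $H_{k+2}(\Gamma)$. By the left arrow, that of $\gamma'-\gamma$ then lies in $\lambda H_{k+2}(\Gamma)$. ∎

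### 4.2. Chow groups

**Proposition 4.2.1.** *Assume* (i′). *If $z\in CH^i(T)$ is homologically trivial, there is $u\in\operatorname{End}h(T)$ with $u(z)=0$ which acts as the identity on $H^k(T)$ for all $k\ge2i$.*

*Proof.* Let $a=\dim T$; we may assume $0\le i\le a$. Fix $m>2a$ and an ample class $L$ on $T$. Let $Q$ be a smooth quadric of dimension $2m$, with hyperplane class $\lambda$. Let $\beta$ be the difference of its two rulings. Then $\lambda\beta=0$ and $\deg\beta^2=\pm2$.

*The singularity.* Let $Y$ be the projective cone over $Q$, with vertex $p$ and $\mathcal U=\mathbb A^{2m+2}$. Then $\ell(Y,p)$ is the motive of the punctured affine cone.

Restrict to a general affine hyperplane. This gives a map $\theta$ to the reduced motive $\mathbf 1(-m)[-2m]$ of an affine quadric. It is admissible, because the hyperplane is an affine space inside $\mathcal U-p$. On cycles pulled back from $T\times Q$, it is a non-zero multiple of $x\mapsto\mathrm{pr}_{T*}(x\beta)$.

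*A vector bundle.* Write a positive multiple of $z\times\beta$ as $\mathrm{ch}(E_1)-\mathrm{ch}(E_2)$. Present $E_2$ as a quotient of a sum of copies of a negative power of $\mathcal O(L+\lambda)$. Add the kernel to $E_1$ and twist. We obtain a very ample bundle $E$ on $T\times Q$, of rank $e>a$, with
$$\mathrm{ch}(E)=e\exp(l(L+\lambda))+N\exp(lL)\,z\times\beta,\qquad N\ne0.$$
Its Segre class is
$$s(E)=\exp\Big(\sum_{j\ge1}(j-1)!\,\mathrm{ch}_j(E)\Big)=(1-l(L+\lambda))^{-e}\exp(g(L)\,z\times\beta),$$
where $g$ is a polynomial with $g(0)\ne0$. Since $\beta^3=0$ and $L^m=0$, there are constants $c_j$ with
$$\mathrm{pr}_{T*}(s_{m+i+j}(E)\,\beta)=c_jL^jz\quad(j\ge0),\qquad c_0\ne0.\tag{$*$}$$

*A cycle.* Let $\xi$ be the tautological class on $W=\mathbb P(E)$. Let $G\subset W$ be the intersection of $m+i+e-1$ generic divisors of class $\xi$. It has dimension $m+a-i>2a$. Let $\Gamma_Q$ be its image in $Q$, and $\Gamma$ the preimage of $\Gamma_Q$ under the line bundle $Y^\circ\to Q$.

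Pairs of distinct points of $G$ with the same image in $Q$ form a set of dimension at most $2(a-i)$. So $G\to\Gamma_Q$ is a homeomorphism outside subsets of dimension at most $2a$. Therefore
$$H_k(G)\cong H_k(\Gamma_Q)\cong H^{BM}_{k+2}(\Gamma)\qquad(k\ge2m).$$

The graph of $G\to T$ gives a class in $CH^a(T\times G)$, and hence a cycle $\gamma$ on $T\times\Gamma$. On $T\times Y^\circ$ this cycle is the pullback of $s_{m+i}(E)$. The cohomology class of the latter is divisible by $\lambda$, so $\gamma$ is topologically trivial at $p$.

Apply Proposition 4.1.4, and lift $\gamma'$ to $w\in CH^a(T\times G)$. The universal family of $G$ is a vector bundle over $W$, so $w$ comes from $T\times W$. Thus
$$w=\sum w_{j,j'}\,\xi^j\lambda^{j'},\qquad w_{j,j'}\in CH^{a-j-j'}(T\times T).$$
Let the $w_{j,j'}$ act from the second factor to the first, and put
$$u=c_0^{-1}\sum_jc_j\,w_{j,0}\circ L^j.$$
By $(*)$, the equality $\theta(\gamma')=0$ says that $u(z)=0$.

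A Künneth component of $w$ of degree $k$ on the first factor has homological degree $2m-2i+k$ on $G$. So for $k\ge2i$ it agrees with that of the graph modulo $\lambda$.

By weak Lefschetz, $H^*(G)$ coincides in degrees $\le2a$ with the polynomial ring $H^*(T)[\xi,\lambda]$. Hence $w_{0,0}-\Delta_T$ and the $w_{j,0}$ with $j>0$ have no components of degree $k\ge2i$ on the first factor. This is the required property of $u$. ∎

### 4.3. Higher Chow groups

The next result is unconditional. It realizes a higher Chow cycle by an ordinary cycle near a singular point.

**Proposition 4.3.1.** *Let $z\in H^{2i-r}(T,i)$ with $i\ge0$ and $r>0$. Fix $m>\dim T$, and put $n=2m+r$ and $V=\mathbf 1(-m)[-n]$. There exist:*

(1) *a locally smoothed variety $(Y,\{p\})$ of dimension $n+1$, with an admissible $\theta:\ell(Y,p)\to V$;*

(2) *a cycle $\alpha\in CH^{m+i}(T\times Y^\circ)$, topologically trivial at $p$, with $\theta(\alpha)=z$;*

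(3) *a morphism $Y^\circ\to P$ to a smooth projective variety, such that $h(P)\to\ell(Y,p)$ is killed by $\theta$ and is surjective on $H^j$ for $j<n$.*

The proof occupies 4.3.2–4.3.5.

**4.3.2.** Put $P=\mathbb P^{2m+1}\times(\mathbb P^1)^r$. Let $D\subset P$ be the divisor of Lemma 2.4.2 associated with a smooth quadric $Q\subset\mathbb P^{2m+1}$. The bundle $\mathcal O(1):=\mathcal O(D)$ is very ample.

Let $F$ be the equation of $D$. Let $H$ be a section of $\mathcal O(1)$ whose zero set is the union of a general hyperplane and the divisors $y_j=1$. Write $P^\circ,D^\circ$ for the parts where $H\ne0$. The Künneth formula gives $h(P^\circ,D^\circ)[1]=V$.

Multiply $\partial\beta\in H^{2m+1}(\mathbb P^{2m+1},Q;m)$ by the generators of the $r$ groups $H^1(\mathbb P^1,\{0,\infty\};0)$. The product vanishes on $P$, so it is the boundary of some $v\in H^n(D,m)$. We normalize $v$ so that it maps to $1$ under $h(D)\to V$.

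Put $c=m+i$ and $\zeta=z\times v\in H^{2c}(T\times D,c)$. Then $\zeta$ maps to $z$. It is homologically trivial, since $z$ is so by weights.

Both properties survive pullback by $(y_j)\mapsto(y_j^N)$, which fixes the boundary of $v$. By Lemma 2.4.2 we may therefore assume that $\zeta\in\mathrm{ch}_c(K_0(T\times D))$.

**4.3.3.** We claim that $\zeta$ is a linear combination of classes $\mathrm{ch}_c(g_*\mathcal O_\Gamma)$, where $g:\Gamma\to T\times D$ is a local complete intersection morphism and $\Gamma$ is finite over $D$.

Ample bundles generate $K_0$. Also $(c-1)!\,\mathrm{ch}_c(E)$ is the linear coefficient of the polynomial $N\mapsto s_c(E^{\oplus N})$. So it suffices to treat $s_c(E)$ with $E$ ample.

Let $\Gamma\subset\mathbb P(E)$ be the intersection of $c+\operatorname{rk}E-1$ general divisors in a high multiple of the tautological class. By Riemann–Roch for the projective bundle, $\mathrm{ch}_c(Rg_*\mathcal O_\Gamma)$ is a positive multiple of $s_c(E)$.

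The number of divisors exceeds the fibre dimension of $\mathbb P(E)\to D$, since $c>\dim T$. If the linear system separates any $n+1$ points, a dimension count shows that no fibre of $\Gamma\to D$ has $n+1$ points. This proves the claim.

**4.3.4.** Let $\mathcal U$ be the affine cone over $P$, with vertex $p$. Let $\mathbb L\to\mathcal U$ be its resolution by the total space of $\mathcal O(-1)$. For large $l$ put
$$\varphi=F+H^{l+1}+G,$$
with $G$ general of degree $l+2$. By Bertini's theorem, $Y_0=\{\varphi=0\}$ is smooth outside $p$. Its strict transform $\tilde Y\subset\mathbb L$ has fibre $D$ over $p$.

The $(l-1)$-st infinitesimal neighbourhood of $D$ in $\tilde Y$ is the same as in $\mathbb L|_D$. So each of the finitely many $\Gamma$ extends over it by pullback.

We extend $\Gamma$ step by step, keeping it flat in the normal direction. The obstructions lie in $\operatorname{Ext}^2(L_{\Gamma/T\times D},\mathcal O_\Gamma(k))$ for $k\ge l$ [Il, III.2.1]. The cotangent complex has amplitude $[-1,0]$, and $\mathcal O_\Gamma(1)$ is ample. So these groups vanish if $l$ is large.

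By Grothendieck's existence theorem, $g_*\mathcal O_\Gamma$ extends to a coherent sheaf on $T\times\tilde Y\times_{Y_0}\operatorname{Spec}\hat{\mathcal O}_{Y_0,p}$. A local equation of $D$ is a non-zero-divisor on this sheaf, and its restriction to $T\times D$ is perfect. Hence the sheaf is perfect.

The functor $K_0$ commutes with filtered colimits. By Artin approximation [Ar], $\zeta$ therefore extends to $T\times\tilde Y\times_{Y_0}Y_1$ for an étale neighbourhood $Y_1$ of $p$.

Compactify $Y_1$ to $Y$, smooth outside $p$, so that the projection to $P$ extends to $Y^\circ$. Restrict the extended class to $T\times(Y_1-p)$ and take its closure $\alpha$. Then $\alpha$ and $\zeta$ have the same image in $\ell(Y,p)=\ell(\tilde Y,D)$. In particular $\alpha$ is topologically trivial at $p$.

**4.3.5.** Over $P^\circ$, use $\sigma=H$ as fibre coordinate on $\mathbb L$. Then $\tilde Y$ has an equation $f+\sigma^l(1+\sigma g)=0$, where $f$ defines $D^\circ$. The étale change $\sigma'=\sigma(1+\sigma g)^{1/l}$ identifies it near $D^\circ$ with the cyclic cover $P'=\{f+\sigma'^l=0\}$ of $P^\circ$. Define $\theta$ as
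$$\ell(\tilde Y,D)\to\ell(P',D^\circ)\to h(P',D^\circ)[1]\to h(P^\circ,D^\circ)[1]=V,$$
where the last arrow is the projection to the invariants.

On $h(D)$ this is the map of 4.3.2, so $\theta(\alpha)=z$. On $\ell(\mathcal U,p)$ it factors through $h(P^\circ\times\mathbb A^1,P^\circ)[1]=0$. So $\theta$ is admissible and kills $h(P)$.

Finally, the link of $\mathcal U$ is a $(2n+3)$-manifold. The complement of the link of $Y$ in it fibres over the circle, with Stein Milnor fibre of dimension $n+1$. By duality, restriction from the first link to the second is surjective on $H^j$ for $j<n$. In these degrees $H^j(P)$ surjects onto the cohomology of the first link, by hard Lefschetz. This proves (3). ∎

## 5. Log motives and the motivic $t$-structure

### 5.1. Main theorem

**Theorem 5.1.1.** *The following are equivalent.*

(a) *The motivic $t$-structure on $DM$ exists.*

(b) *Conditions* (i′) *and* (C) *of 1.4 hold.*

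### 5.2. From log motives to the $t$-structure

Assume (b). A Chow motive has *degree $k$* if its cohomology is concentrated in degree $k$.

**5.2.1.** We first check that all Chow motives are finite-dimensional in the sense of [Ki]. For such motives, homologically trivial endomorphisms are nilpotent [Ki, 7.5]. So idempotents and split injections lift from homological motives.

A motive of a single degree is finite-dimensional by (C), since an exterior or symmetric power has zero cohomology.

Let $T$ have dimension $a$ and a smooth hyperplane section $T'$. By the standard conjectures, $\bigoplus_{j\ne a}H^j(T)$ is a summand of the homological motive of $h(T')\oplus h(T')(-1)[-2]$. By induction on $a$, it lifts to a finite-dimensional Chow motive. By nilpotence this is a summand of $h(T)$. The complement has degree $a$, so $h(T)$ is finite-dimensional.

Hence every Chow motive is a direct sum of motives of a single degree which are simple modulo homological equivalence.

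**5.2.2.** *A homologically trivial morphism $M\to N$ of Chow motives with $\deg M\le\deg N$ is zero.*

By duality we may assume that $M=\mathbf 1$. Write $N=e\,h(T)(i)[2i]$, so that the cohomology of $N$ lies in $H^{\ge2i}(T)$. For the given cycle $z$, take $u$ as in Proposition 4.2.1. Then $eue$ is an automorphism of $N$ which kills $z$.

**5.2.3.** *If $r>0$ and $\deg M\ge-r$, then $\operatorname{Hom}(\mathbf 1,M[-r])=0$.*

Write $M$ as a summand of $h(T)(i)[2i]$, and apply Proposition 4.3.1 to an element $z$ of this group.

Let $\hat Y$ be a smooth projective compactification of $Y^\circ$ mapping to $Y$ and to $P$, with strict normal crossing boundary $\Delta$. Let $\tilde\Delta$ be the normalization of $\Delta$. The map $\theta$ induces $\rho:h(\hat Y)\to V$.

An extension of $\alpha$ to $T\times\hat Y$ gives a morphism
$$\hat\alpha:M'=M^\vee(-m)[-2m]\to h(\hat Y),\qquad\rho\hat\alpha=z.$$
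Here $\deg M'\le n$. In cohomology, the image of $\hat\alpha$ lies in the kernel $J$ of restriction to the link.

Let $J_1=\ker(H^*(\hat Y)\to H^*(\tilde\Delta))$, and let $J_2$ be the Gysin image of $H^*(\tilde\Delta)$. By [D2, 8.2.7–8.2.8], these are the kernels of restriction to $\Delta$ and to $Y^\circ$. The triangle in 2.2.2 then gives $J=J_1+J_2$.

By semisimplicity there is an algebraic projector $\pi$ onto $J_1$. As a cycle on $\hat Y\times Y^\circ$ it is topologically trivial at $p$. Proposition 4.1.2 gives $u\in\operatorname{End}h(\hat Y)$ with $\rho u=0$, such that $u\equiv\pi$ modulo $J_2$ in degrees $\le n$.

Consider the morphism
$$\Phi:h(\hat Y)\oplus h(\tilde\Delta)(-1)[-2]\oplus h(P)\to h(\hat Y)$$
given by $u$, the Gysin map and pullback. We have $\rho\Phi=0$. In cohomology, the image of $\Phi$ contains $J$ in degrees $\le n$. By 4.3.1 (3), it contains all of $H^j(\hat Y)$ for $j<n$.

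Choose a summand $N$ of the source whose cohomology maps isomorphically onto the part of this image of degree $\le n$. By 5.2.1, $\Phi|_N$ is a split injection. Its cokernel $N'$ has cohomology only in degrees $\ge n$.

The composite $M'\to h(\hat Y)\to N'$ is homologically trivial, so it is zero by 5.2.2. Thus $\hat\alpha$ factors through $\Phi$, and $z=\rho\hat\alpha=0$.

**5.2.4.** Let $\mathcal S$ consist of the objects $M[k]$, where $M$ is a Chow motive of degree $k$ which is simple modulo homological equivalence. For $S=M[k]$ and $S'=M'[k']$ we have
$$\operatorname{Hom}(S,S'[b])=\operatorname{Hom}(\mathbf 1,M^\vee\otimes M'[j]),\qquad j=k'-k+b.$$

Let $b\le0$. This group vanishes for $j>0$ by 2.2.1, and for $j<0$ by 5.2.3. For $j=0$ it injects into cohomology by 5.2.2. So it vanishes for $b<0$, and every non-zero morphism $S\to S'$ is an isomorphism.

Every object of $DM$ is an iterated extension of shifts of objects of $\mathcal S$. Choose such a filtration of minimal length. Suppose that a factor $S[b]$ lies directly below a factor $S'[b']$, with $b<b'$. The connecting morphism $S'[b']\to S[b+1]$ is zero or an isomorphism. Minimality excludes the second case, so the two factors can be exchanged.

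We can therefore arrange that the shifts decrease from bottom to top. This provides truncation triangles for a bounded $t$-structure whose heart is the extension closure of $\mathcal S$. The Betti realization is $t$-exact and kills no non-zero object of the heart. This proves (a).

### 5.3. From the $t$-structure to log motives

Assume (a). The Betti realization is then conservative, which gives (C). Moreover a Chow motive is the direct sum of its shifted cohomology objects, and these are semisimple [Be, 1.3–1.5].

**5.3.1.** Let $X$ be strictly semistable of dimension $d$. Let $\mathbf H^q$ be the cohomology objects of $h(X)$, let $\mathbf I^q$ be the image of $\mu$ in $\mathbf H^q$, and put $\mathbf K^q=\mathbf H^q/\mathbf I^q$. By Lemma 2.3.2, $\mathbf K^q$ realizes to $K^q$, and hard Lefschetz holds for $\mathbf K^*$. Consider the spectral sequences
$$E_2^{p,q}(i)=\operatorname{Hom}(\mathbf 1,\mathbf H^q(i)[p])\Longrightarrow H^{p+q}(X,i).$$

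The object $\mathbf I^q[-q]$ is a summand of the source of $\mu$, which is a Chow motive. So $\operatorname{Hom}(\mathbf 1,\mathbf I^q(i)[p])$ maps to permanent cycles, and it vanishes for $p+q>2i$. Hence
$$E_2^{p,q}(i)\to\operatorname{Hom}(\mathbf 1,\mathbf K^q(i)[p])$$
is injective for $p+q=2i+1$. For $p+q=2i$ it is surjective, and its kernel consists of permanent cycles.

We show by induction on $t\ge2$ that $d_t$ vanishes in total degree $2i$, for all $i$. If the earlier differentials vanish there, then $d_t$ is determined by maps
$$\operatorname{Hom}(\mathbf 1,\mathbf K^q(i)[p])\to\operatorname{Hom}(\mathbf 1,\mathbf K^{q-t+1}(i)[p+t]),\qquad p+q=2i,$$
which commute with $L$.

For $q\le d$, the operator $L^{d-q+1}$ kills the primitive part of $\mathbf K^q$ and is a split injection on $\mathbf K^{q-t+1}$. So these maps vanish on primitive parts, and therefore everywhere.

It follows that the image $R^i$ of $H^{2i}(X,i)$ in $K^{2i}$ is the realization of all of $\operatorname{Hom}(\mathbf 1,\mathbf K^{2i}(i))$. Thus $R^*$ is stable under taking primitive components. By Lemma 2.3.2 (3), its intersection pairing is non-degenerate.

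**5.3.2.** Let $X$ be any log variety, and let $0\ne x\in\bar A^i(X)$. After base change and a log blow-up [IKNU, 2.1.13], we may assume that $X$ is strictly semistable and that $x$ comes from $K_0(X)$. Then $x\in R^i$.

By 5.3.1, $x$ pairs non-trivially with an element of $R^{d-i}$. By Lemma 2.4.1, that element lies in $\bar A^{d-i}(X)$. This proves (i′), and completes the proof of Theorem 5.1.1. ∎
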